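\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\rm\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
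\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\diamond}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\title[Relative Commutants of Twisted Araki-Woods Algebras]{Relative Commutants of Twisted Araki-Woods Algebras and Unitarity from Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inclusions $\CL_T(K)\subset\CL_T(H)$ of twisted Araki-Woods algebras are studied for arbitrary proper inclusions $K\subset H$ of standard subspaces and braided twists $T$ that are compatible with, and crossing symmetric for, both subspaces. For $\|T\|<1$, a sharp transition is established which does not depend on the twist: The relative commutant is trivial if the Hilbert-Schmidt norm of $\Delta_H^{1/4}\Delta_K^{-1/4}$ is larger than $1$, and the inclusion is split if this norm is smaller than $1$.

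For twists of arbitrary norm $\|T\|\leq1$ and finitely many particle species in two spacetime dimensions, it is proven that the particles can be created by local observables only if $T$ is given by a unitary factorizing S-matrix.

As applications, models with $\|T\|<1$ are shown to have no observables in bounded regions of Minkowski space of any dimension, and the splitting distance of the corresponding conformal nets is found to be exactly half their inverse Hagedorn temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Von Neumann algebras generated by field operators on a Fock space link quantum field theory with free probability. Depending on how the tensor powers of the one-particle space are symmetrized, one obtains the local algebras of free fields, the wedge algebras of integrable models \cite{Le08,AL}, or the free and $q$-deformed Araki-Woods factors \cite{Sh,Hi}. Correa da Silva and Lechner \cite{CL} have placed all of these in one family, the twisted Araki-Woods algebras $\CL_T(H)$, which depend on a standard subspace $H$ and a selfadjoint two-particle operator $T$. They determined the modular data and the commutant of $\CL_T(H)$ when $T$ is compatible with $H$, crossing symmetric, and a solution of the Yang-Baxter equation. Unitarity, the remaining axiom of a factorizing S-matrix, is not needed for this. Many new candidates for quantum field theories thereby become available.

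Whether such a candidate contains local observables is a question about the relative commutants
\begin{align}
 \CC_T(K,H):=\CL_T(K)'\cap\CL_T(H),\qquad K\subset H,
\end{align}
and this question is the physical motivation of \cite{CL}. The inclusion is called {\em singular} if $\CC_T(K,H)=\Cl1$, and {\em split} if it has an intermediate type I factor. For $\|T\|<1$, two special cases are settled in \cite{CL} (see \cite{Le24} for a review). Half-sided modular inclusions are singular \cite[Thm.~4.9]{CL}. Inclusions with trace norm $\|\Delta_H^{1/4}\Delta_K^{-1/4}\|_1<1$ are quasi-split \cite[Prop.~4.11]{CL}, in line with \cite{DLR,BDL,BM}. A further sufficient condition for singularity, non-compactness of $\Delta_H^{1/4}$ on $K$, has been announced in talks by these authors. None of these conditions applies to spacelike wedge inclusions of a massive particle in two dimensions. The corresponding problem for finite free products was posed by Longo, Tanimoto, and Ueda \cite{LTU}. For non-unitary twists of norm $1$, we know of no general result.

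\bigskip

In this article we determine $\CC_T(K,H)$ for $\|T\|<1$ except at one critical value of a numerical invariant, and we show that in Minkowski space, local observables force the twist to be unitary.

In Section~\ref{sec:fock}, we recall the setting and provide two tools for $\|T\|<1$. The first is that the twisted $(a+b)$-particle space is isomorphic to the tensor product of the $a$- and $b$-particle spaces, with bounds independent of $a$ and $b$. The second is a family of Wick words whose expansions contain no crossings.

In Section~\ref{sec:inclusions}, we consider $\|T\|<1$ and arbitrary $K\subsetneq H$. With $\|\cdot\|_2\in[0,\infty]$ the Hilbert-Schmidt norm, Theorem~\ref{thm:dichotomy} states that
\begin{align}\label{eq:intro}
 \CL_T(K)\subset\CL_T(H)\quad\text{is}\quad
 \begin{cases}
  \text{singular} & \text{if }\ \|\Delta_H^{1/4}\Delta_K^{-1/4}\|_2>1,\\
  \text{split} & \text{if }\ \|\Delta_H^{1/4}\Delta_K^{-1/4}\|_2<1.
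 \end{cases}
\end{align}
The relative commutant thus jumps from a type III factor to $\Cl1$, at a point that is the same for all twists. The case of norm exactly $1$ is not decided here. The main work lies in the first line of \eqref{eq:intro}. An $\ell^2$-threshold of this kind is familiar from Haagerup's positive definite functions on free groups \cite{Ha}, and products of left and right fields have been used to isolate the vacuum in \cite{Sn,BMRW,LS,CL}. Our argument uses neither free independence nor a symmetry of the inclusion. It compares the two Wick expansions that an element of $\CC_T(K,H)$ possesses.

In Section~\ref{sec:unitarity}, we allow $\|T\|=1$ and consider finitely many particle species in two dimensions. We show that every Poincar\'e invariant twist is given by a matrix-valued function $S$ of the rapidity difference, and that $S$ must be unitary if the particles can be created by local observables (Theorem~\ref{thm:unitarity}). For a single species, one non-trivial local observable already implies unitarity. So unitarity can be derived instead of assumed, and in this setting all strictly local twisted Araki-Woods theories are models with a factorizing S-matrix.

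In Section~\ref{sec:qft}, we apply \eqref{eq:intro} to Minkowski space of any dimension and to conformal nets. This yields exact splitting distances, and local nets on two-dimensional anti-de Sitter space with a sharp minimal length.

\section{Twisted Fock spaces and Wick words}\label{sec:fock}

\subsection{Twists, standard subspaces, and their von Neumann algebras}

Let $\Hil$ be a separable complex Hilbert space. By a {\em twist} we always mean a braided one, i.e. a selfadjoint operator $T$ on $\Hil\ot\Hil$ with $\|T\|\leq1$ and $T_1T_2T_1=T_2T_1T_2$, where $T_k$ acts on the tensor factors $k,k+1$. We put $T_{[k]}:=T_1\cdots T_k$, $T_{[0]}:=1$, and define on $\Hil^{\ot n}$
\begin{align*}
 R_n:=\sum_{k=0}^{n-1}T_{[k]},\qquad R_n':=1+T_{n-1}+T_{n-1}T_{n-2}+\ldots+T_{n-1}\cdots T_1.
\end{align*}
Let $P_n$ be the sum, over all permutations of $n$ letters, of the product of the $T_k$ along a reduced word. Then $P_n\geq0$, and \cite{BS}, \cite[Lemma~3.16]{CL}
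\begin{align}\label{eq:P}
 P_n=(1\ot P_{n-1})R_n=(P_{n-1}\ot1)R_n'.
\end{align}
The twisted Fock space is $\CF=\bigoplus_{n\geq0}\CF_n$, where $\CF_0=\Cl\Om$ and $\CF_n$ is the separated completion of $\Hil^{\ot n}$ for $\langle\,\cdot\,,\,\cdot\,\rangle_T=\langle\,\cdot\,,P_n\,\cdot\,\rangle$. We suppress the quotient maps, write ${}^\star$ for adjoints on $\CF$, and $\odot$ for algebraic tensor products. The tensor product induces bounded maps $\CF_a\ot\CF_b\to\CF_{a+b}$. Left and right tensor multiplication by $\Phi\in\CF_k$ are denoted $a_L^\star(\Phi)$ and $a_R^\star(\Phi)$, and their adjoints $a_L(\Phi)$ and $a_R(\Phi)$. For $\xi\in\Hil$, one has on $\CF_n$
\begin{align}\label{eq:a}
 a_L(\xi)=(\langle\xi|\ot1)R_n,\qquad a_R(\xi)=(1\ot\langle\xi|)R_n'.
\end{align}

A standard subspace is a closed real subspace $H\subset\Hil$ with $H\cap iH=\{0\}$ and $\D_H:=H+iH$ dense. Its Tomita operator $S_H=J_H\Delta_H^{1/2}$ is the antilinear involution of $\D_H$ fixing $H$, and its symplectic complement $H'$ has Tomita operator $S_{H'}=S_H^*=J_H\Delta_H^{-1/2}$. The von Neumann algebras $\CL_T(H)$ and $\CR_T(H)$ are generated by the selfadjoint fields $\phi_L(h)=a_L^\star(h)+a_L(h)$ and $\phi_R(h)=a_R^\star(h)+a_R(h)$, $h\in H$, respectively.

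We call $T$ {\em adapted to $H$} if it is compatible with $H$ and crossing symmetric in the sense of \cite{CL}. This means that $T$ commutes with $\Delta_H^{it}\ot\Delta_H^{it}$, and that for all $\psi_1,\ldots,\psi_4\in\Hil$ the function
\begin{align*}
 t\mapsto\langle\psi_2\ot\psi_1,(\Delta_H^{it}\ot1)T(1\ot\Delta_H^{-it})\,\psi_3\ot\psi_4\rangle
\end{align*}
has a bounded continuous extension to $0\leq{\rm Im}\,t\leq\frac12$, analytic in the interior, with value $\langle\psi_1\ot J_H\psi_4,(1\ot\Delta_H^{it})T(\Delta_H^{-it}\ot1)\,J_H\psi_2\ot\psi_3\rangle$ at $t+\frac i2$. For example, the multiples $qF$, $-1\leq q\leq1$, of the tensor flip are adapted to every $H$. We rely on the following results \cite[Thm.~3.22 and its proof, Prop.~3.25, Cor.~3.27]{CL}.

\begin{theorem}\label{thm:CL}
Let $T$ be adapted to $H$.
\begin{enumerate}
 \item $\langle h\ot\psi',T(\psi\ot h')\rangle=\langle\psi'\ot h',T(h\ot\psi)\rangle$ for $h\in H$, $h'\in H'$, $\psi,\psi'\in\Hil$.
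 \item $\Om$ is cyclic and separating for $\CL_T(H)$, and $\CL_T(H)'=\CR_T(H')$.
 \item The modular data of $(\CL_T(H),\Om)$ are $\Delta^{it}=\bigoplus_n(\Delta_H^{it})^{\ot n}$ and $J(\xi_1\ot\ldots\ot\xi_n)=J_H\xi_n\ot\ldots\ot J_H\xi_1$.
\end{enumerate}
\end{theorem}

The operators in c) are isometric for both scalar products and hence commute with $P_n$. We also write $\Delta$ for $\Delta_H^{\ot n}$.

\subsection{Uniform factorization of the twisted norms}

In the rest of this section, $q:=\|T\|<1$. The upper bound in the next lemma and the case $a=1$ of the lower bound go back to Bo\.zejko \cite{Bo}, see also \cite{Nou}. It will be essential that the lower bound is uniform in both degrees.

\begin{lemma}\label{lemma:uniform}
There is $\kappa\geq1$, depending only on $q$, such that
\begin{align}
 \kappa^{-1}P_a\ot P_b\leq P_{a+b}\leq\kappa\,P_a\ot P_b\qquad\text{for all }a,b\geq0.
\end{align}
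\end{lemma}
\begin{proof}
The braid relations give $T_{[n]}T_i=T_{i+1}T_{[n]}$ for $i<n$. Hence $T_1T_{[n]}R_n=(R_{n+1}-1)T_{[n]}$, which can be rewritten as an identity of the type used by Zagier \cite{Za},
\begin{align*}
 R_{n+1}(1-T_{[n]})=(1-T_1T_{[n]})R_n.
\end{align*}
By induction, $R_n$ and $P_n$ are invertible, and $\|R_n^{\pm1}\|\leq w:=\prod_{k\geq1}\frac{1+q^k}{1-q^k}$. The same holds for $R_n'$ by reversing the order of the tensor factors.

For positive invertible operators $P,Q$, the inequality $C^{-1}Q\leq P\leq CQ$ holds if and only if $(Q^{-1}P)^{\pm1}$ have spectral radius at most $C$. In view of \eqref{eq:P}, passing between $\CF_n$ and either $\Hil\ot\CF_{n-1}$ or $\CF_{n-1}\ot\Hil$ therefore changes norms by a factor of at most $w^{1/2}$. The operator $G_{a,b}:=(P_a\ot P_b)^{-1}P_{a+b}$ is positive on $\CF_a\ot\CF_b$. Let $g_{a,b}$ be the larger of the norms of $G_{a,b}^{\pm1}$ on this space. Splitting off one factor at a time, we get $g_{a,b}\leq w^{2a}$. It remains to control large $a$.

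Let $b\geq1$. From \eqref{eq:P} and $R_{a+b+1}=R_{a+1}+T_{[a+1]}(1^{\ot(a+1)}\ot R_b)$ we obtain
\begin{align*}
 R_{a+1}G_{a+1,b}R_{a+1}^{-1}=(1\ot G_{a,b})(1+X),\qquad X:=T_{[a+1]}(1^{\ot(a+1)}\ot R_b)R_{a+1}^{-1}.
\end{align*}
We estimate $X$ on $\Hil\ot\CF_a\ot\CF_b$. As $R_n$ is positive on $\Hil\ot\CF_{n-1}$, the operators $R_n^{\pm1}$ have norm at most $w$ there. So applying $R_{a+1}^{-1}$, passing to $\CF_{a+1}\ot\Hil\ot\CF_{b-1}$, and applying $R_b$ each cost a factor $w$. The operator $T_{[a+1]}$ intertwines $P_{a+1}\ot1$ with $1\ot P_{a+1}$, hence also their square roots, and thus maps to $\Hil\ot\CF_{a+1}\ot\CF_{b-1}$ with norm at most $q^{a+1}$. Returning to $\Hil\ot\CF_a\ot\CF_b$ costs another factor $w$. Hence $\|X\|\leq w^4q^{a+1}$. Similar operators have the same spectral radius, so
\begin{align*}
 g_{a+1,b}\leq(1-w^4q^{a+1})^{-1}g_{a,b}\qquad\text{whenever }w^4q^{a+1}<1.
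\end{align*}
The product of these factors converges, and $\sup_{a,b}g_{a,b}<\infty$ follows.
\end{proof}

\subsection{Dual Wick words}

For $\xi\in\Hil^{\ot n}$ we write $\wt\xi:=P_n^{-1}\xi\in\CF_n$. If the degrees match, then
\begin{align}\label{eq:dual}
 \langle\Phi\ot\Phi',\wt{\xi\ot\xi'}\rangle_T=\langle\Phi,\wt\xi\rangle_T\,\langle\Phi',\wt{\xi'}\rangle_T,
\end{align}
so annihilation operators act on these vectors as in the case $T=0$. The usual Wick formula \cite{BKS,Ya} is a sum over shuffles with insertions of $T$. For the vectors $\wt\xi$, it takes a simpler form.

For an elementary tensor $u=u_1\ot\ldots\ot u_m$ with factors in $\D_{H'}$, we put $\overline u:=S_{H'}u_m\ot\ldots\ot S_{H'}u_1$. For $v$ with factors in $\D_H$, we define $\overline v$ in the same way with $S_H$. Sums over $u=u'\ot u''$ run over the $m+1$ ways of cutting the word $u$ in two.

\begin{lemma}\label{lemma:wick}
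Let $T$ be adapted to $H$, $\|T\|<1$, and $u,v$ as above. Then
\begin{align*}
 W_R(u):=\sum_{u=u'\ot u''}a_R^\star(\wt{u''})\,a_R(\wt{\overline{u'}}),\qquad
 W_L(v):=\sum_{v=v'\ot v''}a_L^\star(\wt{v'})\,a_L(\wt{\overline{v''}})
\end{align*}
satisfy $W_R(u)\in\CL_T(H)'$, $W_L(v)\in\CL_T(H)$, $W_R(u)\Om=\wt u$, and $W_L(v)\Om=\wt v$.
\end{lemma}
\begin{proof}
The operators are bounded by Lemma~\ref{lemma:uniform}, and their action on $\Om$ is clear. Let $h\in H$. For $\Phi\in\CF_n$ and $\Phi'\in\CF_k$, \eqref{eq:a} gives
\begin{align*}
 [a_L(h),a_R^\star(\Phi')]\Phi=(\langle h|\ot1)\,T_{[n]}(\Phi\ot R_k\Phi').
\end{align*}
For $\eta\in\Hil$ and $\xi\in\Hil^{\ot(k-1)}$, we have $R_k\wt{\eta\ot\xi}=\eta\ot\wt\xi$ by \eqref{eq:P}. Hence
\begin{align*}
 [a_L(h),a_R^\star(\wt{\eta\ot\xi})]&=a_R^\star(\wt\xi)\,[a_L(h),a_R^\star(\eta)],\\
 [a_L^\star(h),a_R(\wt{\eta\ot\xi})]&=[a_L^\star(h),a_R(\eta)]\,a_R(\wt\xi),
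\end{align*}
where the second line follows by taking adjoints. Left and right creation operators commute, and so do their adjoints. Therefore
\begin{align*}
 [\phi_L(h),W_R(u)]=\sum_{u=u'\ot u_j\ot u''}a_R^\star(\wt{u''})\,\big[\phi_L(h),\,a_R^\star(u_j)+a_R(S_{H'}u_j)\big]\,a_R(\wt{\overline{u'}}).
\end{align*}
This vanishes because $a_R^\star(u_j)+a_R(S_{H'}u_j)\in\CR_T(H')=\CL_T(H)'$. With left and right exchanged, the same calculation shows $W_L(v)\in\CR_T(H')'=\CL_T(H)$.
\end{proof}

\section{Singular and split inclusions}\label{sec:inclusions}

Throughout this section, $K\subset H$ are standard subspaces and $T$ is a twist with $\|T\|<1$ which is adapted to both. As $S_K\subset S_H$, we have $\Delta_H\leq\Delta_K$ as forms. By operator monotonicity of the square root, there is a contraction $A$, the closure of $\Delta_H^{1/4}\Delta_K^{-1/4}$, such that
\begin{align}
 A\Delta_K^{1/4}v=\Delta_H^{1/4}v,\qquad v\in\D_K.
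\end{align}
From $S_K\subset S_H$ and $J_H\Delta_H^{1/4}v=\Delta_H^{1/4}S_Hv$ one reads off, for $e\in\Delta_K^{1/4}\D_K$,
\begin{align}\label{eq:A}
 AJ_K=J_HA,\qquad\Delta_H^{-1/4}Ae=\Delta_K^{-1/4}e,\qquad\Delta_H^{1/4}Ae=J_HJ_K\Delta_K^{1/4}e.
\end{align}

We first show that every element of $\CC_T(K,H)$ gives rise to a linear identity on a space of finite rank ``test operators'' (Lemma~\ref{lemma:identity}). If $\|A\|_2>1$, there are test operators that are almost states and yet small in the norms controlling this identity (Lemma~\ref{lemma:seed}). Long products of them force the element to be a scalar (Proposition~\ref{prop:scalar}).

\subsection{Test operators}

Let $\CE_n$ be $\Hil^{\ot n}$ with the scalar product $(x,y):=\langle\wt x,\wt y\rangle_T=\langle x,P_n^{-1}y\rangle$. The operator $\Delta$ is selfadjoint on $\CE_n$. We put
\begin{align*}
 \CX:=\Delta_H^{1/4}\D_K\ \subset\ \CY:=\Delta_H^{1/4}\D_H=\Delta_H^{-1/4}\D_{H'}.
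\end{align*}
The space $\CT_{n,m}$ of {\em test operators} is the linear span of the rank one operators $|y)(x|:\CE_n\to\CE_m$ with $x\in\CX^{\odot n}$, $y\in\CY^{\odot m}$. The trace $\Tr$ is understood to vanish on $\CT_{n,m}$ for $n\neq m$. Besides the trace norm $\|\cdot\|_1$, we use the two weighted Hilbert-Schmidt norms
\begin{align*}
 \|\sigma\|_\pm:=\|\Delta^{\pm1/4}\sigma\Delta^{\pm1/4}\|_2.
\end{align*}
The space $\CT=\bigoplus_{n,m}\CT_{n,m}$ carries the associative product $|y)(x|\dm|y')(x'|:=|y\ot y')(x\ot x'|$. We have $\sigma\dm\sigma'=I(\sigma\ot\sigma')I^*$, where the identity maps $I:\CE_a\ot\CE_b\to\CE_{a+b}$ satisfy $\|I^{\pm1}\|\leq\kappa^{1/2}$ by Lemma~\ref{lemma:uniform}. Hence products of positive test operators are positive, and
\begin{align}\label{eq:product}
 \kappa^{-1}\|\sigma\|_1\|\sigma'\|_1\leq\|\sigma\dm\sigma'\|_1\leq\kappa\|\sigma\|_1\|\sigma'\|_1,\qquad
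 \|\sigma\dm\sigma'\|_\pm\leq\kappa\|\sigma\|_\pm\|\sigma'\|_\pm.
\end{align}
Given linear functionals $f,g$ on $\CT$, we define a linear functional $f*g$ by its values for elementary tensors $x,y$,
\begin{align*}
 (f*g)\big(|y)(x|\big):=\sum_{x=x'\ot x''}\ \sum_{y=y'\ot y''}f\big(|y')(x'|\big)\,g\big(|y'')(x''|\big).
\end{align*}
The term in which $x'$ has length $i$ and $y'$ has length $j$ is called the {\em cut} $(i,j)$.

\begin{lemma}\label{lemma:identity}
Let $B\in\CL_T(H)$ and $t\in\Rl$ be such that $B':=B\Delta^{-it}\in\CL_T(K)'$, and put $\tau(\sigma):=\Tr(\Delta^{it}\sigma)$. Then there are linear functionals $f_\pm$ on $\CT$ such that
\begin{align}\label{eq:identity}
 f_-*\Tr=\tau*f_+,\qquad|f_\pm(\sigma)|\leq\kappa^{1/2}\|B\|\,\|\sigma\|_\pm\quad(\sigma\in\CT_{n,m}),
\end{align}
and $f_-\big(|1)(\Delta^{1/4}v|\big)=\langle\wt v,B\Om\rangle_T$ for all $v\in\D_K^{\odot n}$.
\end{lemma}
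\begin{proof}
Let $v\in\D_K^{\odot n}$ and $u\in\D_{H'}^{\odot m}$ be elementary tensors. By Lemma~\ref{lemma:wick}, applied to $H$ and to $K$,
\begin{align*}
 \langle\wt v,W_R(u)B\Om\rangle_T=\langle\wt v,B\wt u\rangle_T=\langle W_L(v)B'^\star\Om,\Delta^{it}\wt u\rangle_T.
\end{align*}
Inserting the definitions and using \eqref{eq:dual}, this becomes
\begin{align}\label{eq:two}
 \sum\langle\wt{v'}\ot\wt{\overline{u'}},B\Om\rangle_T\,\langle\wt{v''},\wt{u''}\rangle_T
 =\sum\langle\wt{v'},\Delta^{it}\wt{u'}\rangle_T\,\langle B'^\star\Om,\wt{\overline{v''}}\ot\Delta^{it}\wt{u''}\rangle_T,
\end{align}
with sums over $v=v'\ot v''$ and $u=u'\ot u''$. For $x=\Delta^{1/4}v$ and $y=\Delta^{-1/4}u$ we have $\langle\wt v,\wt u\rangle_T=\Tr|y)(x|$. So \eqref{eq:two} is the claimed identity for
\begin{align*}
 f_-\big(|y)(x|\big)&:=\langle\Delta^{-1/4}\wt x\ot J\Delta^{-1/4}\wt y,\,B\Om\rangle_T,\\
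 f_+\big(|y)(x|\big)&:=\langle B'^\star\Om,\,J\Delta^{1/4}\wt x\ot\Delta^{it}\Delta^{1/4}\wt y\rangle_T.
\end{align*}
The bounds follow from Lemma~\ref{lemma:uniform}, because the norm of $\sum_i\Phi_i\ot J\Phi_i'$ in $\CF_n\ot\CF_m$ is the Hilbert-Schmidt norm of $\sum_i|\Phi_i'\rangle\langle\Phi_i|$.
\end{proof}

The next lemma is the only place in the proof of singularity where the size of $A$ enters.

\begin{lemma}\label{lemma:seed}
Let $1<\|A\|_2\leq\infty$. There is $\gamma>0$ such that for all sufficiently large $p$, there exist $\rho',\rho''\in\CT_{p,p}$ for which $\rho:=\rho'+\rho''$ is positive with trace $1$, and
\begin{align}\label{eq:seed}
 \|\rho'\|_\pm<e^{-\gamma p},\qquad\|\rho''\|_1<e^{-\gamma p},\qquad\|\rho''\|_\pm<e^{p/\gamma}.
\end{align}
\end{lemma}
\begin{proof}
We first work with the untwisted scalar product of $\Hil^{\ot p}$. Fix $\delta>0$ with $e^\delta<\|A\|_2$. Partition $\Rl$ into intervals $I_k=-I_{-k}$ of length $\delta$, centered at $k\delta$, $k\in\mathbb Z$. Choose finite rank projections $E_k$, almost all zero, below the spectral projections of $\log\Delta_K$ for $I_k$, such that $J_KE_kJ_K=E_{-k}$ and such that $E:=\sum_kE_k$ satisfies $b:=\Tr(AEA^*)\geq e^{2\delta}$. Define
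\begin{align*}
 E^{(p)}:=\sum_{|k_1+\ldots+k_p|\leq p/2}E_{k_1}\ot\ldots\ot E_{k_p},\qquad M:=A^{\ot p}E^{(p)},\qquad\rho:=\frac{MM^*}{\|M\|_2^2}.
\end{align*}
The probability distribution $k\mapsto\Tr(AE_kA^*)/b$ has finite support and is symmetric by \eqref{eq:A}. The law of large numbers gives $\|M\|_2^2\geq b^p/2$ for large $p$. On the range of $E^{(p)}$ we have $|\log\Delta_K^{\ot p}|\leq\delta p$, so \eqref{eq:A} also implies $\|\Delta^{\pm1/4}M\|\leq e^{\delta p/4}$.

Let $Q$ be the spectral projection of $\log\Delta$ for $[-\delta p,\delta p]$, and put $\rho':=Q\rho$, $\rho'':=(1-Q)\rho$. Then
\begin{align*}
 \|\rho'\|_\pm&\leq\frac{\|\Delta^{\pm1/4}Q\|\,\|M\|_2\,\|\Delta^{\pm1/4}M\|}{\|M\|_2^2}\leq\frac{e^{\delta p/2}}{\|M\|_2}\leq\sqrt2\,e^{-\delta p/2},\\
 \|\rho''\|_\pm&\leq\|\rho\|_\pm\leq2b^{-p}e^{\delta p/2}({\rm rank}\,E)^{p/2}.
\end{align*}
Moreover, $\rho\leq2\rho_1^{\ot p}$ with the density matrix $\rho_1:=AEA^*/b$. By \eqref{eq:A}, the distribution of $\log\Delta_H$ in the state $\rho_1$ is symmetric, and $\Delta_H^{\pm1/2}$ have finite expectation values. The Cauchy-Schwarz inequality and Chernoff's bound therefore give, with some $c>0$ independent of $p$,
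\begin{align*}
 \|\rho''\|_1^2\leq\Tr((1-Q)\rho)\leq2\Tr((1-Q)\rho_1^{\ot p})\leq4e^{-cp}.
\end{align*}
Thus \eqref{eq:seed} holds in $\Hil^{\ot p}$ for some $\gamma>0$ and all large $p$.

Now fix $p$. The map $P_p^{1/2}:\Hil^{\ot p}\to\CE_p$ is unitary and commutes with $\Delta_H^{\ot p}$ and $\Delta_K^{\ot p}$. It transports $\rho$ and $\rho'$, preserving all norms in question, to finite sums $\sum_i|x_i)(x_i|$ and $\sum_i|Qx_i)(x_i|$, where $x_i=\Delta^{1/4}v_i$ and $v_i$ lies in the domain of $(\Delta_K^{1/2})^{\ot p}$. Algebraic tensor products of domains are cores, and $S_K\subset S_H$. Hence $x_i$ can be approximated from $\CX^{\odot p}$, and $Qx_i$ from $\CY^{\odot p}$, in the norm $\|\Delta^{1/4}\cdot\|+\|\Delta^{-1/4}\cdot\|$. A sufficiently good approximation, normalized to $\Tr\rho=1$, retains positivity of $\rho$ and the strict inequalities \eqref{eq:seed}.
\end{proof}

\subsection{The Hilbert-Schmidt threshold}

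\begin{proposition}\label{prop:scalar}
Assume that $\Delta_H$ is unbounded and $1<\|A\|_2\leq\infty$. If $B\in\CL_T(H)$ satisfies $B\Delta^{-it}\in\CL_T(K)'$ for some $t\in\Rl$, then $B\in\Cl1$.
\end{proposition}
\begin{proof}
Let $r\geq1$ and $\sigma_0\in\CT_{r,0}$. We will show $f_-(\sigma_0)=0$. By Lemma~\ref{lemma:identity} and the density of $\D_K$, this implies $B\Om\in\Cl\Om$ and hence the claim. Below, $C$ denotes constants depending only on $\kappa$, $\|B\|$, $r$, and $\sigma_0$, and $C'$ denotes constants that may depend on all choices except the parameter $n$.

{\em Step 1: Choice of parameters.} With $\gamma$ from Lemma~\ref{lemma:seed}, define $\la$ by $e^{\gamma\la}=8\kappa^6$. Let $\eps>0$ be any number with
\begin{align}\label{eq:eps}
 8\kappa^6e^{\la/\gamma}\eps^2\leq1;
\end{align}
in particular, $\kappa\eps<\frac12$. The closed unbounded operator $\Delta_H^{1/4}$ is unbounded on the dense space $\D_K$. So there is a unit vector $\xi_-\in\CX$ with $\|\Delta_H^{-1/4}\xi_-\|\leq\eps$. Put $\xi_+:=J_H\xi_-\in\CX$ and $s_\pm:=|\xi_\pm)(\xi_\pm|$. Then $\|s_\pm\|_\pm\leq\eps^2$, whereas $\Lambda:=\|s_-\|_+=\|s_+\|_-$ is large. Finally, fix $p\geq2\la$ so large that Lemma~\ref{lemma:seed} applies and
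\begin{align}\label{eq:p}
 e^{-\gamma p/2}\Lambda\leq1.
\end{align}

{\em Step 2: The test operator.} For $n>r$, expand $\rho^{\dm n}=(\rho'+\rho'')^{\dm n}$ into $2^n$ products, and let $\Pi_n$ be the sum of those with at most $\la n/p$ factors $\rho''$. Define
\begin{align*}
 \Sigma_n:=s_-^{\dm n}\dm\Pi_n\dm s_+^{\dm n}\in\CT_{N,N},\qquad N:=(p+2)n.
\end{align*}
The operator $s_-^{\dm n}\dm\rho^{\dm n}\dm s_+^{\dm n}$ is positive, with trace $Z_n\geq\kappa^{-3n}$ by \eqref{eq:product}. As $\|\rho'\|_1\leq2$, it differs from $\Sigma_n$ in trace norm by at most
\begin{align*}
 2^n\cdot\kappa^{3n}\,2^ne^{-\gamma\la n}=2^{-n}\kappa^{-3n}\leq2^{-n}Z_n.
\end{align*}
Hence $\Tr\Sigma_n/Z_n\to1$ and $\|\Sigma_n\|_1\leq2Z_n$.

We evaluate $f_-*\Tr=\tau*f_+$ on $\sigma_0\dm\Sigma_n\in\CT_{r+N,N}$. On the left hand side only the cuts $(r+j,j)$ contribute, and on the right hand side only the cuts $(N-j,N-j)$, where $0\leq j\leq N$. We call $j$ the depth of the cut. The left cut of depth $0$ equals $f_-(\sigma_0)\Tr\Sigma_n$. We show that all other cuts are small compared to $Z_n$.

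{\em Step 3: Shallow cuts.} By \eqref{eq:product}, removing a factor of trace norm $1$ from an end of a product increases the trace norm at most by the factor $\kappa$. For $1\leq j\leq n$, the left cut of depth $j$ therefore satisfies
\begin{align*}
 \big|f_-(\sigma_0\dm s_-^{\dm j})\,\Tr(s_-^{\dm(n-j)}\dm\Pi_n\dm s_+^{\dm n})\big|\leq C\kappa^j\eps^{2j}\cdot\kappa^jZ_n.
\end{align*}
For $0\leq j\leq n-r$, we can write $\sigma_0\dm\Sigma_n=\sigma'\dm\sigma''$ with $\sigma'':=\big(|1)(\xi_+|\big)^{\dm r}\dm s_+^{\dm j}$. The right cut of depth $j$ then satisfies
\begin{align*}
 |\tau(\sigma')f_+(\sigma'')|\leq C\kappa^{r+j}Z_n\cdot\kappa^{r+j}\eps^{r+2j}.
\end{align*}
As $\kappa\eps<\frac12$ and $r\geq1$, all these cuts together contribute at most $C\eps Z_n$.

{\em Step 4: Deep cuts.} Fix one of the remaining cuts and one of the at most $2^n$ summands of $\sigma_0\dm\Sigma_n$. This summand is a product of $3n+1$ factors from the finite set $\{\sigma_0,s_-,\rho',\rho'',s_+\}$. Write it as $\sigma_1\dm\mu\dm\sigma_2$, where $\sigma_1$ and $\sigma_2$ collect the factors lying entirely to the left and entirely to the right of the cut. Then $\mu$ has at most $r+1$ factors, and it is a finite sum of products $\mu'\dm\mu''$ divided at the cut. The number of possibilities for $\mu$ and its cut is finite and independent of $n$. So the contribution of our summand is at most
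\begin{align*}
 C'\|\sigma_1\|_-\|\sigma_2\|_1\quad\text{for a left cut},\qquad C'\|\sigma_1\|_1\|\sigma_2\|_+\quad\text{for a right cut}.
\end{align*}
We estimate factor by factor with \eqref{eq:product}, at a total cost of $\kappa^{3n}$. The factors measured in trace norm contribute at most $C'2^n$.

For a left cut, $\sigma_1$ contains all $n$ factors $s_-$, which contribute at most $\eps^{2n}$. Its factors $\rho''$ contribute at most $e^{\la n/\gamma}$. Its factors $\rho'$ and $s_+$ together contribute at most $1$: We have $\|\rho'\|_-<e^{-\gamma p}$, and if $\sigma_1$ contains any factor $s_+$, then it contains at least $n-\la n/p\geq n/2$ factors $\rho'$, so that \eqref{eq:p} applies. For a right cut, $\sigma_2$ contains at least $n-r$ factors $s_+$, and the same estimate holds with the signs exchanged, up to a constant $C'$.

Adding up the summands and using \eqref{eq:eps}, every deep cut is bounded by
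\begin{align*}
 C'\big(4\kappa^3e^{\la/\gamma}\eps^2\big)^n\leq C'2^{-n}\kappa^{-3n}\leq C'2^{-n}Z_n.
\end{align*}

Altogether, $|f_-(\sigma_0)|\,|\Tr\Sigma_n|\leq(C\eps+C'N2^{-n})Z_n$. The limit $n\to\infty$ gives $|f_-(\sigma_0)|\leq C\eps$, and $\eps$ can be chosen arbitrarily small.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $K\subsetneq H$ be standard subspaces and $T$ a twist with $\|T\|<1$ which is adapted to both. Then $\N:=\CL_T(K)$ and $\M:=\CL_T(H)$ are type {\rm III} factors, and the following holds.
\begin{enumerate}
 \item If $1<\|\Delta_H^{1/4}\Delta_K^{-1/4}\|_2\leq\infty$, then $\CC_T(K,H)=\Cl1$.
 \item If $\|\Delta_H^{1/4}\Delta_K^{-1/4}\|_2<1$, then $\N\subset\M$ is split, and $\CC_T(K,H)\cong\N'\,\overline\ot\,\M$ is a type {\rm III} factor.
\end{enumerate}
\end{theorem}
\begin{proof}
If $S_K$ were bounded, then $S_K\subset S_H$ would give $K=H$. So $\Delta_K$ and $\Delta_H$ are unbounded, and a) is the case $t=0$ of Proposition~\ref{prop:scalar}.

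That proposition also applies to the trivial inclusion $H\subset H$, for which $A=1$ and $\|A\|_2=\infty$. For $t=0$ it shows that $\M$ is a factor. If the modular automorphism ${\rm Ad}\,\Delta^{it}$ is implemented by a unitary $B\in\M$, then $B\Delta^{-it}\in\M'$, so $B$ is a scalar and $\Delta^{it}=1$. As $\Delta\neq1$, the modular group is not inner, and $\M$ is of type III. The same argument applies to $\N$.

b) We use the symmetric $L^2$-embeddings as in \cite[Sect.~5]{BDL}. Since $P_n$ commutes with $\Delta_H^{\ot n}$ and $\Delta_K^{\ot n}$, it commutes with $A^{\ot n}$. Hence $\Gamma(A):=\bigoplus_nA^{\ot n}$ has the same singular values on $\CF$ as on the untwisted Fock space, and $\|\Gamma(A)\|_2^2=\sum_n\|A\|_2^{2n}<\infty$. So there is a vector $\Xi\in\CF\ot\CF$ with $\langle J\Phi',\Gamma(A)\Phi\rangle_T=\langle\Xi,\Phi\ot\Phi'\rangle$ for all $\Phi,\Phi'\in\CF$. Let $\Delta_\N$ be the modular operator of $(\N,\Om)$. For $X\in\N$ and $Y\in\M'$, Theorem~\ref{thm:CL}~c) gives $\Delta^{1/4}X\Om=\Gamma(A)\Delta_\N^{1/4}X\Om$, and therefore
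\begin{align*}
 \langle\Om,YX\Om\rangle_T=\langle J\Delta^{-1/4}Y\Om,\Delta^{1/4}X\Om\rangle_T
 =\big\langle\Xi,(\Delta_\N\ot\Delta^{-1})^{1/4}(X\ot Y)(\Om\ot\Om)\big\rangle.
\end{align*}
Here $\Delta_\N\ot\Delta^{-1}$ is the modular operator of $(\N\overline\ot\M',\Om\ot\Om)$. The right hand side thus defines a functional of norm at most $\|\Xi\|$ on $\N\overline\ot\M'$. It is normal, as one sees by approximating $\Xi$ from the domain of the modular operator, and it is positive by Kaplansky's density theorem. Its GNS representation is a normal representation of $\N\overline\ot\M'$ on $\CF$ with $X\ot Y\mapsto XY$.

All non-zero normal representations of a type III factor on separable Hilbert spaces are unitarily equivalent. Hence there is a unitary $W:\CF\to\CF\ot\CF$ with $WXYW^*=X\ot Y$. Then $W^*(\mathcal B(\CF)\ot1)W$ is an intermediate type I factor, and $W\CC_T(K,H)W^*=\N'\overline\ot\M$.
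\end{proof}

For $T=qF$, $|q|<1$, factoriality is known in full generality \cite{KSW}, and the theorem applies to every proper inclusion of standard subspaces.

\section{Translation invariant twists and unitarity}\label{sec:unitarity}

We now drop the assumption $\|T\|<1$. Let $U$ be an (anti)unitary positive energy representation of the two-dimensional proper Poincar\'e group that describes finitely many particle species, massive or massless. That is, its restriction to the identity component is a finite sum of irreducible representations without translation invariant vectors. The lightray is included as the case in which one lightlike direction acts trivially.

Let $H$ be the standard subspace that modular localization \cite{BGL} assigns to the wedge $W_0=\{x_1>|x_0|\}$. It satisfies $U(x)H\subset H$ for $x\in\overline{W_0}$. We may realize
\begin{align*}
 \Hil=L^2(\Rl\to\CK,d\te),\qquad d:=\dim\CK<\infty,\qquad(\Delta_H^{it}\psi)(\te)=\psi(\te-2\pi t),
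\end{align*}
where the rapidity $\Theta$, multiplying by $\te$, is a Borel function of the energy-momentum operators. Throughout this section, $T$ is a twist which is adapted to $H$ and commutes with all translations $U(x)\ot U(x)$. We fix $a\in\overline{W_0}$ and put $K:=U(a)H$, so that $T$ is also adapted to $K$. For spacelike $a$, the algebra $\CC_T(K,H)$ consists of the observables of the double cone $W_0\cap(W_0+a)'$.

\subsection{Twists and S-matrices}

We first show that $T$ conserves the momenta of the individual particles. A related phenomenon for polarization-free generators is known from \cite{BBS}.

Let $Y\in\mathcal B(\Hil)$ satisfy $YH\subset H$. Then $S_HY\supset YS_H$, so $\|\Delta_H^{1/2}Y\xi\|\leq\|Y\|\|\Delta_H^{1/2}\xi\|$ for $\xi\in\D_H$. By interpolation, $\widehat Y\Delta_H^{1/4}\xi:=\Delta_H^{1/4}Y\xi$ defines an operator with $\|\widehat Y\|\leq\|Y\|$, and $Y\mapsto\widehat Y$ is injective and multiplicative. Let $U_\pm(s)=e^{\pm is\mathsf P_\pm}$, $\mathsf P_\pm\geq0$, be the two lightlike translation groups, which map $H$ into itself for $s\geq0$. Analytic continuation of $\Delta_H^{it}U_\pm(s)\Delta_H^{-it}=U_\pm(e^{\mp2\pi t}s)$ gives the well-known relation (see \cite[Sect.~3.2]{BDL})
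\begin{align}\label{eq:borchers}
 \widehat{U_\pm(s)}=e^{-s\mathsf P_\pm},\qquad s\geq0.
\end{align}

\begin{proposition}\label{prop:S}
There is a measurable function $S$ with values in the contractions on $\CK\ot\CK$ such that
\begin{align}\label{eq:TS}
 (T\psi)(\te_1,\te_2)=S(\te_2-\te_1)\,\psi(\te_2,\te_1).
\end{align}
\end{proposition}
\begin{proof}
For a unit vector $\psi\in\Hil$, consider the contraction $Y_\psi\xi:=(\langle\psi|\ot1)T(\xi\ot\psi)$. By Theorem~\ref{thm:CL}~a) and $T=T^*$, the number $\langle h',Y_\psi h\rangle$ is real for $h\in H$, $h'\in H'$. Hence $Y_\psi H\subset H$, cf. \cite[Remark~3.9]{CL}. Fix a sign and put $\mathsf P:=\mathsf P_\pm$, $Y(s):=Y_{U_\pm(s)\psi}=U_\pm(s)Y_\psi U_\pm(-s)$. By \eqref{eq:borchers},
\begin{align*}
 e^{-s\mathsf P}\,\widehat{Y_\psi}=\widehat{Y(s)}\,e^{-s\mathsf P},\qquad\widehat{Y_\psi}\,e^{-s\mathsf P}=e^{-s\mathsf P}\,\widehat{Y(-s)},\qquad s\geq0.
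\end{align*}
Let $E_1,E_2$ be the spectral projections of $\mathsf P$ for $[0,p_1]$ and $[p_2,\infty)$, where $p_1<p_2$. These equations bound the norms of $E_1\widehat{Y_\psi}E_2$ and $E_2\widehat{Y_\psi}E_1$ by $e^{-s(p_2-p_1)}$ for all $s\geq0$, so both operators vanish. Thus $\widehat{Y_\psi}$ commutes with $\mathsf P$, and by injectivity of $Y\mapsto\widehat Y$, the operator $Y_\psi$ commutes with all translations.

Polarization in $\psi$ yields $T(U(x)\ot1)=(1\ot U(x))T$. Hence $T(f(\Theta)\ot g(\Theta))=(g(\Theta)\ot f(\Theta))T$ for bounded Borel functions $f,g$. So $T$ is the exchange of $\te_1$ and $\te_2$ followed by a matrix-valued multiplication operator. As $T$ commutes with $\Delta_H^{it}\ot\Delta_H^{it}$, this matrix depends only on $\te_2-\te_1$.
\end{proof}

In terms of $S$, the assumptions on $T$ amount to $S(\te)^*=S(-\te)$, the Yang-Baxter equation with spectral parameter, analyticity in the physical strip, and crossing symmetry \cite[Example~3.14]{CL}. Only unitarity of $S(\te)$, which is equivalent to $T^2=1$, is missing.

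\subsection{Local observables and unitarity}

Let $V_\nu$ be multiplication by $e^{i\nu(\te_2-\te_1)}$ on $\Hil\ot\Hil$. By \eqref{eq:TS}, $TV_\nu=V_{-\nu}T$. For large $\nu$, the vector $V_\nu g$ describes two particles far out in opposite wedges. The next lemma rests on the observation that $(1-T)V_\nu g$ can be created from the vacuum, at bounded cost, by operators in either of the two wedges.

\begin{lemma}\label{lemma:pair}
Let $B\in\CC_T(K,H)$, $\Psi:=B\Om$, $g\in\Hil\ot\Hil$, and $\eta_\nu:=(1-T)V_\nu g$. Then
\begin{align*}
 \lim_{\nu\to\infty}\|\Psi_n\ot\eta_\nu-\eta_\nu\ot\Psi_n\|_T=0\qquad\text{for all }n\geq1.
\end{align*}
\end{lemma}
\begin{proof}
We will deduce from $B\in\CR_T(H')'$ that
\begin{align}\label{eq:right}
 \|(B\eta_\nu)_{n+2}-\Psi_n\ot\eta_\nu\|_T\to0.
\end{align}
Write $\Delta_1:=\Delta_H\ot1$ and $\Delta_2:=1\ot\Delta_H$. Let $u=u_1\ot u_2$ with $u_i\in\D_{H'}$, and put $\varphi_i:=a_R^\star(u_i)+a_R(\overline{u_i})$. Then $u=(\varphi_2\varphi_1-\langle\overline{u_2},u_1\rangle)\Om$, and $B$ commutes with $\varphi_i$ in matrix elements between vectors of finite particle number. We reorder $a_R(\overline{u_2})a_R^\star(u_1)$ by means of \eqref{eq:a} and $R'_{m+1}=1+T_m(R_m'\ot1)$, and obtain
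\begin{align}\label{eq:Bu}
 (Bu)_{n+2}=\Psi_n\ot u+\mu\big(1\ot(Y_0+Y_1)\big)\mu^\star\Psi_{n+2}+a_R(\overline u)\Psi_{n+4}.
\end{align}
Here $\mu:\CF_{n+1}\ot\Hil\to\CF_{n+2}$ is the tensor product map, with adjoint $R_{n+2}'$, and
\begin{align*}
 Y_0\xi:=\langle\overline{u_1},\xi\rangle u_2,\qquad Y_1\xi:=(1\ot\langle\overline{u_2}|)T(\xi\ot u_1).
\end{align*}
All terms of \eqref{eq:Bu} extend linearly to $u\in\D_{H'}^{\odot2}$. For $\xi\in\D_H$ and $\xi'\in\Hil$, Theorem~\ref{thm:CL}~a) gives
\begin{align*}
 \langle\xi',Y_0\xi\rangle=\langle\Delta_H^{-1/2}J_H\xi\ot\xi',u\rangle,\qquad\langle\xi',Y_1\xi\rangle=\langle\Delta_H^{-1/2}J_H\xi\ot\xi',Tu\rangle.
\end{align*}
By \eqref{eq:TS}, $Y_1$ has the integral kernel $({\rm id}\ot\Tr_\CK)[S(\te'-\te)(1\ot k(\te,\te'))]$, where $k$ is the kernel of $|u_1\rangle\langle\overline{u_2}|$, extended linearly in $u$. Hence $\|Y_1\|_2\leq d\|\Delta_2^{-1/2}u\|$. It follows that $Tu$ lies in the domain of $\Delta_1^{-1/2}$, and that with a constant $C$ independent of $u$,
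\begin{gather}
 \|\Delta_1^{-1/2}Tu\|\leq d\,\|\Delta_2^{-1/2}u\|,\label{eq:crossbound}\\
 \|(Bu)_{n+2}-\Psi_n\ot u-a_R(\overline u)\Psi_{n+4}\|_T\leq C\,\|\Delta_1^{-1/2}(1+T)u\|.\label{eq:error}
\end{gather}
By continuity, both estimates hold on the domain $\D$ of $(1+\Delta_H^{-1/2})^{\ot2}$, with $\overline u=J\Delta^{-1/2}u$.

It suffices to prove \eqref{eq:right} for a dense set of $g$, so let $g$ have bounded spectral support for $\log\Delta_1$ and $\log\Delta_2$. Then $Tg$ has bounded spectral support for $\log(\Delta_1\Delta_2)$ and lies in the domain of $\Delta_1^{-1/2}$. Let $g_\nu$ be the projection of $Tg$ onto the spectral subspace $\Delta_1^{1/2}\leq e^{\pi\nu}$. Then $g_\nu\in\D$ and $g_\nu\to Tg$, so
\begin{align*}
 u_\nu:=V_\nu g-V_{-\nu}g_\nu\in\D,\qquad\|u_\nu-\eta_\nu\|\to0.
\end{align*}
We have $(1+T)u_\nu=V_\nu(g-Tg_\nu)+V_{-\nu}(Tg-g_\nu)$ and $\Delta_1^{-1/2}V_\nu=e^{-\pi\nu}V_\nu\Delta_1^{-1/2}$. With \eqref{eq:crossbound}, this gives
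\begin{align*}
 \|\Delta_1^{-1/2}(1+T)u_\nu\|\leq e^{-\pi\nu}\|\Delta_1^{-1/2}g\|+d\,e^{-\pi\nu}\|\Delta_2^{-1/2}g_\nu\|+e^{\pi\nu}\|\Delta_1^{-1/2}(Tg-g_\nu)\|.
\end{align*}
The first term tends to zero. The second is bounded by a multiple of $\|e^{-\pi\nu}\Delta_1^{1/2}g_\nu\|$, which tends to zero by dominated convergence. The third is at most $\|Tg-g_\nu\|$. Finally, $V_{\pm\nu}$ commute with $\Delta_1\Delta_2$ and tend to zero weakly, so $\overline{u_\nu}\to0$ weakly. The map $w\mapsto a_R(w)\Psi_{n+4}$ is the contraction of $w\in\Hil^{\ot2}$ with a fixed vector in $\CF_{n+2}\ot\Hil^{\ot2}$ and hence compact. Thus $a_R(\overline{u_\nu})\Psi_{n+4}\to0$ in norm, and \eqref{eq:right} follows from \eqref{eq:error}.

Now use $B\in\CL_T(K)'$ and repeat the argument with the order of all tensor factors reversed. Left fields with arguments in $\D_K$ replace the right fields, and $1\ot\Delta_K^{1/2}$, $\Delta_K^{1/2}\ot1$ replace $\Delta_1^{-1/2}$, $\Delta_2^{-1/2}$. As $U(a)$ commutes with $\Theta$, we again have $(1\ot\Delta_K^{1/2})V_\nu=e^{-\pi\nu}V_\nu(1\ot\Delta_K^{1/2})$, with the same sign in the exponent. We obtain $\|(B\eta_\nu)_{n+2}-\eta_\nu\ot\Psi_n\|_T\to0$, and the claim follows.
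\end{proof}

\begin{theorem}\label{thm:unitarity}
Let $U$ describe finitely many particle species in two dimensions, let $T$ be a translation invariant twist adapted to $H$, and let $K=U(a)H$, $a\in\overline{W_0}$. Assume one of the following conditions.
\begin{enumerate}
 \item The one-particle components of the vectors $B\Om$, $B\in\CC_T(K,H)$, are dense in $\Hil$. This holds in particular if $\Om$ is cyclic for $\CC_T(K,H)$.
 \item There is a single species, $d=1$, and $\CC_T(K,H)\neq\Cl1$.
\end{enumerate}
Then $T^2=1$, i.e. $T$ is of the form \eqref{eq:TS} with a unitary factorizing S-matrix $S$.
\end{theorem}
\begin{proof}
Let $B,\Psi,g,\eta_\nu$ be as in Lemma~\ref{lemma:pair}, and $n\geq1$. The operator $P_n$ extends to a bounded injective map $\CF_n\to\Hil^{\ot n}$. We put $\psi:=P_n\Psi_n$ and $\chi:=(1-T^2)g$, so that $P_2\eta_\nu=V_\nu\chi$. Decomposing the symmetric group into cosets gives
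\begin{align*}
 P_{n+2}=\sum_{i<j}t_{ij}(P_n\ot P_2)=\sum_{i<j}t_{ij}'(P_2\ot P_n).
\end{align*}
Here $t_{ij}$ and $t'_{ij}$ are the products of the $T_k$ belonging to the shuffles that move the last two, respectively the first two, tensor factors to the positions $i,j$. By \eqref{eq:TS} and Lemma~\ref{lemma:pair},
\begin{align*}
 \sum_{i<j}e^{i\nu(\te_j-\te_i)}\big(t_{ij}(\psi\ot\chi)-t'_{ij}(\chi\ot\psi)\big)=P_{n+2}(\Psi_n\ot\eta_\nu-\eta_\nu\ot\Psi_n)\to0
\end{align*}
in norm. The summands have constant norms and are asymptotically orthogonal by the Riemann-Lebesgue lemma. Hence
\begin{align}\label{eq:transparent}
 t_{ij}(\psi\ot\chi)=t_{ij}'(\chi\ot\psi)\qquad\text{for all }i<j,\quad\chi\in{\rm Ran}(1-T^2).
\end{align}

Let $\CV\subset\Hil$ be the closed span of all $(1\ot\langle\xi|)\chi$, with $\xi\in\Hil$ and $\chi\in{\rm Ran}(1-T^2)$. Then ${\rm Ran}(1-T^2)\subset\CV\ot\Hil$. As $T^2$ commutes with $e^{i\nu\Theta}\ot1$ and $\Delta_H^{it}\ot\Delta_H^{it}$, the space $\CV$ is invariant under $e^{i\nu\Theta}$ and $\Delta_H^{it}$. It is therefore of the form $L^2(\Rl\to\CK_0)$ with a subspace $\CK_0\subset\CK$.

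We have $t_{12}'=1$, and $t_{12}$ is a product of contractions with rightmost factor $T_n$. So \eqref{eq:transparent} implies $\|T_n(\psi\ot\chi)\|=\|\psi\ot\chi\|$, i.e. $(1-T_n^2)(\psi\ot\chi)=0$. Contracting the last tensor factor, we get
\begin{align}\label{eq:isometric}
 T_n^2=1\quad\text{on }\ \psi\ot\CV.
\end{align}

a) Take $n=1$. By assumption, \eqref{eq:transparent} and \eqref{eq:isometric} then hold for all $\psi\in\Hil$, so $T^2=1$ on $\Hil\ot\CV$. For $(i,j)=(1,3)$, equation \eqref{eq:transparent} reads $T_1(\psi\ot\chi)=T_2(\chi\ot\psi)$, and this vector lies in $\CV\ot\Hil\ot\Hil$. Hence $T(\Hil\ot\CV)\subset\CV\ot\Hil$. For almost all $\te$, the matrix $S(\te)$ thus maps $\CK\ot\CK_0$ isometrically into $\CK_0\ot\CK$. These spaces have the same finite dimension, so the map is onto. We conclude
\begin{align*}
 {\rm Ran}(1-T^2)\subset\CV\ot\Hil=T(\Hil\ot\CV)\subset\ker(1-T^2),
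\end{align*}
and the selfadjoint operator $1-T^2$ vanishes.

b) Suppose $T^2\neq1$. Then $\CV=\Hil$, and $|S|<1$ on a set of positive measure. Equation \eqref{eq:isometric} says that $(1-|S(\te_{n+1}-\te_n)|^2)\,\psi(\te_1,\ldots,\te_n)=0$ almost everywhere, which forces $\psi=0$. So $\Psi_n=0$ for all $n\geq1$, and every $B\in\CC_T(K,H)$ is a scalar.
\end{proof}

\section{Applications to quantum field theory}\label{sec:qft}

We use the framework of \cite[Sect.~5]{CL}. A positive energy representation $U$ of the spacetime symmetry group defines standard subspaces $H(W)$ for wedges $W$ \cite{BGL}. A twist is {\em admissible} if it is adapted to $H(W_0)$ and commutes with $U(g)\ot U(g)$ for all $g$ in the identity component. It is then adapted to all $H(gW_0)$. The observables of a bounded region in $W_0\cap(W_0+a)'$ lie in $\CC_T(H(W_0+a),H(W_0))$.

\begin{corollary}\label{cor:minkowski}
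Let $U$ be a positive energy representation of the Poincar\'e group in any spacetime dimension $\geq2$, and $T$ an admissible twist with $\|T\|<1$. If $a\in\overline{W_0}$ and $H(W_0+a)\neq H(W_0)$, then $\CC_T(H(W_0+a),H(W_0))=\Cl1$. In particular, unless the translations act trivially, no bounded region carries non-trivial observables.
\end{corollary}
\begin{proof}
Translations along the edge of $W_0$ preserve $H(W_0)$, so we may assume $U(a)=U_+(a_+)U_-(a_-)$ with $a_\pm\geq0$. By \eqref{eq:borchers}, which holds in any positive energy representation, $A=e^{-a_+\mathsf P_+-a_-\mathsf P_-}U(-a)$. If this injective operator were compact, $\mathsf P_\pm$ would have pure point spectrum. As the boosts rescale $\mathsf P_\pm$ and $\Hil$ is separable, this would force $\mathsf P_\pm=0$ and $H(W_0+a)=H(W_0)$. So $\|A\|_2=\infty$, and Theorem~\ref{thm:dichotomy}~a) applies. If the translations act non-trivially, then $\mathsf P_++\mathsf P_-\neq0$, so $A\neq1$ and the inclusion is proper for all $a\in W_0$.
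\end{proof}

For lightlike $a$ this recovers \cite[Thm.~4.9]{CL}. For spacelike $a$ it shows that local observables do not reappear above some minimal length, even if the one-particle theory satisfies modular nuclearity \cite{BL}.

Theorem~\ref{thm:unitarity} reaches twists of norm $1$ as well. For example, a scalar function $S$ that has modulus $1$ for small rapidities and modulus less than $1$ beyond a threshold, like the elastic amplitude of a theory with particle production, leads to trivial double cone algebras. Conversely, cyclicity of the vacuum for large double cones is known for a class of unitary S-matrices \cite{Le08,AL}. We do not claim that unitarity alone is sufficient.

\medskip

Both cases of Theorem~\ref{thm:dichotomy} occur in conformal models. Let $U$ be a positive energy representation of the M\"obius group without invariant vectors, with conformal Hamiltonian $L_0$ and character $z(\beta):=\Tr e^{-\beta L_0}$. Let $T$ be admissible with $\|T\|<1$. The partition function on $\CF$ is $\sum_nz(\beta)^n$, so the net $I\mapsto\CL_T(H(I))$ has the inverse Hagedorn temperature $\beta_0:=\inf\{\beta:z(\beta)<1\}$. An inclusion of intervals $\overline{I_1}\subset I_2$ has {\em inner distance} $s$ if it is M\"obius equivalent to $(-e^{-s},e^{-s})\subset(-1,1)$.

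\begin{corollary}\label{cor:conformal}
The inclusion $\CL_T(H(I_1))\subset\CL_T(H(I_2))$ is split if $s>\beta_0/2$, and singular if $s<\beta_0/2$.
\end{corollary}
\begin{proof}
By \cite[Prop.~3.1]{BDL}, $A$ equals $e^{-sL_0}$ up to unitary factors. Hence the inclusion is proper and $\|A\|_2^2=z(2s)$. As $z$ is strictly decreasing where it is finite, $z(2s)<1$ for $2s>\beta_0$ and $z(2s)>1$ for $2s<\beta_0$.
\end{proof}

Nuclearity estimates give the split property only for $s>\beta_0$ \cite[Cor.~6.4]{BDL}. For towers of free fields, splitting distances were located up to a factor of two in \cite{DDFL}, and the length $\beta_0/2$ appears in \cite{HW}. We point out three consequences of Corollary~\ref{cor:conformal}.

\begin{itemize}
 \item {\em An explicit threshold.} For the irreducible representation of lowest weight $1$, we have $z(\beta)=(e^\beta-1)^{-1}$ and $\beta_0=\log2$. For every $-1<q<1$, the inclusion $\CL_{qF}(H((-r,r)))\subset\CL_{qF}(H((-1,1)))$ is split if $r<1/\sqrt2$ and singular if $1/\sqrt2<r<1$. The case $q=0$ is one of the nets of D'Antoni, Longo, and Radulescu \cite{DLR}.

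 \item {\em Optimality of the Hilbert-Schmidt condition.} Given $p>2$, choose $\beta_0/p<s<\beta_0/2$ in this example. Then $\Delta^{1/4}\Delta_\N^{-1/4}=\Gamma(A)$ lies in the Schatten class of order $p$, although $\N\subset\M$ is singular. In particular, modular compactness does not imply a non-trivial relative commutant.

 \item {\em Local nets with a minimal length.} Following Longo and Rehren \cite{LR}, assign to the double cone $\{t-x\in(b_1,b_2),\ t+x\in(b_3,b_4)\}$, $b_1<b_2<b_3<b_4$, of the half-plane $x>0$ the algebra $\CC_T(H((b_2,b_3)),H((b_1,b_4)))$. This net is isotonous and covariant, and it is local because spacelike separated double cones correspond to nested intervals. The inner distance $s$ is the distance between the two spacelike corners in the anti-de Sitter metric $(dt^2-dx^2)/x^2$. Double cones of diameter less than $\beta_0/2$ thus carry only the scalars, and those of diameter greater than $\beta_0/2$ carry type III factors.
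\end{itemize}

Two questions remain open: the structure of the inclusion at the critical value $\|A\|_2=1$, and whether Theorem~\ref{thm:unitarity} extends to infinitely many particle species.

\end{document}
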